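\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Phase-independent Lyapunov exponents of strongly coupled lattices of steep maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the largest Lyapunov exponent $\lambda_1$ of an infinite,
diffusively coupled lattice of steep maps is insensitive to long-range order.
For continuous piecewise-linear maps with slopes $\pm s$ and laps of height at
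least $w$, the difference $\lambda_1-\log s$ converges as $s\to\infty$ to a
continuous function of the coupling $g$ that depends only on the lattice. The
convergence is uniform in the map and in $g$. The dynamics is deterministic,
the coupling need not be weak or invertible, and the lattice may be in any
phase. With $n$ neighbors per site, the limit equals
$\frac12\log[(1-ng)^2+ng^2]$ on hypercubic lattices of dimension $d\ge4$, and
near $g=1/7$ on the cubic lattice. The same expression gives the mean-square
growth rate on every lattice, with error $O(1/s)$. For steep maps, this
explains the minimum at $g=1/(n+1)$ that O'Hern, Egolf, and Greenside observed
numerically.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A large chaotic system can be described by its spatial order, through a
magnetization or a correlation length. It can also be described by its
instability, through Lyapunov exponents and the entropy and dimension built
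from them. Does the first description constrain the second? A good test is the
coupled map lattice (CML) of Miller and Huse \cite{MH}, which is chaotic on
both sides of an Ising-like transition.

O'Hern, Egolf, and Greenside \cite{OEG} carried out this test by computing
Lyapunov spectra on lattices of side at most 32. They made two observations.
First, the largest exponent $\lambda_1$, the entropy density $h$, and the
dimension density $\delta$ show no trace of the transition. Second, for the
Miller--Huse map these quantities have minima near the coupling $g=1/(n+1)$,
where $n$ is the number of neighbors, on square, hexagonal, and cubic lattices
alike. They suggested a connection with the onset of antidiffusion but left the
minima unexplained. Related simulations appear in Refs.~\cite{BBCFP,MCM}.

Existing theory does not reach this regime. The spectrum is explicit when the
derivative of the map is constant, sign included \cite{Kaneko,IPRT}. When the
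derivative fluctuates, it is usually replaced by independent random
multipliers, and the resulting directed polymer is treated approximately
\cite{LPR,PP}. The recent semi-analytic spectra of Raj and Paul \cite{RP} take
$\lambda_1$ as a numerical input. On the rigorous side, Keller and Liverani
\cite{KL} proved uniqueness of the natural measure at weak coupling. Phase
transitions have been constructed with discrete couplings by Gielis and MacKay
\cite{GM}, and with a directed linear coupling by Bardet and Keller \cite{BK}.
The estimates of Refs.~\cite{KL,BK} require an invertible coupling operator. On
the square lattice that operator is not invertible for $g\ge1/8$, whereas the
transition and the minima both occur near $g=1/5$.

In this paper we prove versions of both observations for deterministic lattices
at all couplings. We keep the equation of motion of Ref.~\cite{OEG} and allow
any continuous piecewise-linear map with slopes $\pm s$ whose laps are not too
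short. For large $s$,
\begin{equation}
 \lambda_1=\log s+\lambda^\circ(g)+o(1),
\end{equation}
where the continuous function $\lambda^\circ$ and the bound on the error are
the same for every such map and every phase. In sufficiently high dimension,
\begin{equation}
 \lambda^\circ(g)=\tfrac12\log m(g),\qquad
 m(g)=(1-ng)^2+ng^2=\frac{1+n\,[1-(n+1)g]^2}{n+1}.
 \label{eq:m}
\end{equation}
The last form displays the minimum, and shows why its position depends only on
$n$. The results require large $s$. They do not cover the value $s=3$ that was
simulated.

The proofs order space-time by planes tangent to the light cone rather than by
time. In this order the lattice splits into independent one-dimensional
expanding maps, whatever the coupling. The device is related to permutivity in
cellular automata \cite{Hedlund} and to the fibered structure of unidirectional
couplings \cite{KZ,BK}. It lets us compare the tangent dynamics with a sum over
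directed paths carrying independent signs. Such sums are familiar from hopping
conduction \cite{NSS}, and their second-moment growth law is known from
mean-field theory \cite{CD,DES}. We prove what we need about them by adapting
second-moment \cite{Bolthausen} and fractional-moment \cite{CV} methods for
directed polymers. Our contribution is the passage to the deterministic lattice
over infinite times.

Section~\ref{methods} defines the models and develops the light-cone method.
Section~\ref{results} proves the theorems and exhibits lattices in our class
that have both a disordered and an ordered phase. Section~\ref{conclusions}
discusses what remains open.

\section{Methods}
\label{methods}

\subsection{Models}

Let $\N\subset\Z^d\setminus\{0\}$ be a set of $n$ neighbors whose convex hull
has the origin in its interior. All lattices of Ref.~\cite{OEG} are of this
kind, including the chains with coupling radius $r$. For $0\le g\le1/n$, put
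$a(0)=1-ng$, put $a(e)=g$ for $e\in\N$, and put $a=0$ elsewhere. Let $A$ denote
convolution with $a$. The CML is
\begin{equation}
 y_x^{t+1}=\sum_e a(e)\,\phi(y^t_{x-e}),\qquad x\in\Z^d,\quad t\ge0 .
 \label{eq:cml}
\end{equation}

We call a continuous map $\phi:[-1,1]\to[-1,1]$ an \emph{$(s,w)$-map} if
$[-1,1]$ splits into intervals, called laps, on each of which $\phi$ is affine
with slope $\pm s$ and has an image of length at least $w$. The Miller--Huse
map is a $(3,2)$-map, and the zigzag with $s$ full laps is an $(s,2)$-map. We
assume neither symmetry nor mixing. The laps may oscillate between envelopes of
any shape, so the class allows very different large-scale behavior.

The initial values $y_x^0\in[-1,1]$ are independent. Each has a density whose
total variation on $\mathbb R$, written $\Var$, is at most $V$. They may be
biased toward either sign. This is the only randomness in the model. Our small
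parameter is
\begin{equation}
 \eps=\frac1s\max\Bigl\{V,\frac4{gw}\Bigr\}.
\end{equation}

\subsection{Lyapunov Exponents and Path Sums}

For a space-time point $p=(x,t)$, write $t(p)=t$, $y_p=y_x^t$, and
$\sigma(p)=\sign\phi'(y_p)$. We shall see that $y_p$ has a density, so these
signs are defined almost surely (a.s.). The tangent map over $t$ steps is
$J_t=s^tA\Sigma_{t-1}\cdots A\Sigma_0$, where $\Sigma_t$ is the diagonal
operator of the signs at time $t$. Let $\one_x$ be the unit vector at $x$. The
largest Lyapunov exponent and the mean-square exponent are
\begin{equation}
 \lambda_1=\sup_u\limsup_{t\to\infty}\frac1t\log\|J_tu\|,\qquad
 \lambda^{(2)}_T=\frac1{2T}\log\E\|J_T\one_0\|_2^2 .
\end{equation}
The supremum is over finitely supported $u\neq0$, and by linearity it suffices
to take $u=\one_x$. Unlabeled norms are supremum norms. Any $\ell^p$ norm gives
the same $\lambda_1$, since $J_tu$ has $O(t^d)$ nonzero entries.

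A \emph{path} is a sequence of points with steps $(e,1)$, where
$e\in\N\cup\{0\}$. Its weight is the product of $a(e)$ over its steps, times
the product of $\sigma$ over all its points except the last. Let $Z(q,p)$ be
the total weight of the paths from $q$ to $p$, and let
$Z_t(x)=Z((0,0),(x,t))$. Then $J_t\one_0=s^tZ_t$, and we put
\begin{equation}
 \chi=\limsup_{t\to\infty}t^{-1}\log\|Z_t\| .
\end{equation}
Since $\sum_e a(e)=1$, the norm $\|Z_t\|$ is nonincreasing. If $e$ is a vertex
of the convex hull of $\N$, exactly one path leads to $(te,t)$. Also
$\|Au\|\ge(1-2ng)\|u\|$. Hence, for all signs,
\begin{equation}
 \max\{g,1-2ng\}^t\le\|Z_t\|\le1,\qquad \|Z_t\|_2\le1 .
 \label{eq:trivial}
\end{equation}

The symbols $\P^\circ$ and $\E^\circ$ refer to independent fair signs. We
define
\begin{equation}
 \lambda^\circ(g)=\inf\bigl\{\lambda:\
 \P^\circ(\|Z_t\|\ge e^{\lambda t})\to0\text{ as }t\to\infty\bigr\}.
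 \label{eq:lambda0}
\end{equation}
We will use the following \emph{flip principle}. Write a sum of path weights as
$X=X'+X''$, where $X''$ collects the paths whose weight contains $\sigma(q)$.
Reversing $\sigma(q)$ fixes $X'$ and negates $X''$. So under $\P^\circ$, given
all other signs, $|X|\ge|X''|$ with probability at least $1/2$.

\subsection{Slope Signs Along the Light Cone}
\label{rays}

Assume $g>0$. Choose an integer linear form $\ell$ that is injective on
$\N\cup\{0\}$. It is largest at some $e_+\in\N$ and smallest at some
$e_-\in\N$. Put
\begin{equation}
 \lev(x,t)=t\,\ell(e_+)-\ell(x),\qquad D=\ell(e_+)-\ell(e_-).
\end{equation}
The step $(e,1)$ raises the level by $\ell(e_+)-\ell(e)\in\{0,\dots,D\}$. Only
$e_+$ gives $0$, and only $e_-$ gives $D$. The set $H_c$ of points at level $c$
is a disjoint union of \emph{rays} $\{(x+te_+,t):t\ge0\}$.

Let $\F_c$ be generated by the initial values at levels below $c$. By induction
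on time, $y_p$ is $\F_c$-measurable whenever $\lev p<c$. Along a ray in $H_c$,
Eq.~(\ref{eq:cml}) therefore reads
\begin{equation}
 y_{t+1}=g\,\phi(y_t)+f_t,
 \label{eq:ray}
\end{equation}
where the whole sequence $(f_t)$ is $\F_c$-measurable. Given $\F_c$, the rays
in $H_c$ are thus independent one-dimensional systems with slopes $\pm sg$ and
prescribed forcing. In particular each $y_p$ has a density, as it clearly does
when $g=0$.

\begin{lemma}
\label{lem:fair}
Suppose $\eps\le1/2$. Let $F$ be a bounded function of finitely many signs at
levels $\ge c$, which may also depend on $\F_c$. Let $\Delta_p$ be half the
largest change of $F$ caused by reversing $\sigma(p)$. Then
\begin{equation}
 \bigl|\E[F\mid\F_c]-\E^\circ F\bigr|\le\eps\sum_p\Delta_p ,
 \label{eq:fair}
\end{equation}
where $\E^\circ$ averages over the signs at levels $\ge c$.
\end{lemma}

\begin{proof}
Consider one ray and condition on all lower levels. Let $\rho\ge0$ have bounded
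variation, let $I$ be a lap, and let $L_I\rho$ be the image of $\rho\one_I$
under one step of Eq.~(\ref{eq:ray}). The two boundary values of $\rho$ on $I$
sum to at most $\Var_I\rho+2|I|^{-1}\int_I\rho$, where $\Var_I$ is the
variation inside $I$. Since $|I|\ge w/s$, we get the Lasota--Yorke inequality
\cite{LY}
\begin{equation}
 \Var L_I\rho\le\frac2{sg}\Var_I\rho+\frac2{gw}\int_I\rho .
 \label{eq:LY}
\end{equation}

For a sequence $\omega$ of $t$ signs, let $\rho_\omega$ be the density of $y_t$
on the event that the earlier signs on the ray are $\omega$. Put
$V_t=\sum_\omega\Var\rho_\omega$. From $\eps\le1/2$ and $w\le2$ we have
$sg\ge4$. Summing Eq.~(\ref{eq:LY}) gives $V_{t+1}\le V_t/2+2/(gw)$, and hence
$V_t\le s\eps$ for all $t$. Because $\sign\phi'=\phi'/s$ and $|\phi|\le1$,
integration by parts gives
\begin{equation}
 \sum_\omega\Bigl|\int\rho_\omega\sign\phi'\Bigr|\le V_t/s\le\eps .
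 \label{eq:bias}
\end{equation}

Now list the points $p_1,p_2,\dots$ on which $F$ depends, by increasing level
and then by increasing time. Let $F_i$ be the fair average of $F$ over the
signs after $p_i$. Then $F_i-F_{i-1}=\sigma(p_i)G_i$, where $G_i$ depends only
on $\F_c$ and on preceding signs, and $|G_i|\le\Delta_{p_i}$. Condition on the
levels below $p_i$, on the other rays of its level, and on the earlier signs of
its own ray. Equation~(\ref{eq:bias}) gives
$|\E[\sigma(p_i)G_i\mid\F_c]|\le\eps\Delta_{p_i}$. Sum over $i$.
\end{proof}

We call any random sign field \emph{$\eps$-fair} if it satisfies
Eq.~(\ref{eq:fair}) for a filtration in which the signs below level $c$ are
$\F_c$-measurable. Independent fair signs are $0$-fair. Note that
Lemma~\ref{lem:fair} says nothing about $\sign y_p$, which may have long-range
order.

\subsection{Tangent Dynamics Along the Light Cone}
\label{transfer}

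Fix $\kappa>g$ and attach an extra factor $1/\kappa$ to every step. Let $S_c$
be the slab $c\le\lev p<c+D$. For a bounded function $v$ on $S_c$, define
$B_cv$ on $S_{c+1}$ by continuing each source $v(q)$ along all paths, stopped
on first reaching a level above $c$. Explicitly, for $q\in H_c$ put
$q_j=q-j(e_+,1)$ and
\begin{align}
 \psi(q)&=\sum_{j=0}^{t(q)}(g/\kappa)^j\sigma(q_1)\cdots\sigma(q_j)\,v(q_j),\\
 (B_cv)(p)&=v(p)+\frac1\kappa\sum_{e:\ q=p-(e,1)\in H_c}a(e)\sigma(q)\psi(q),
\end{align}
with $v=0$ outside $S_c$. At level $c+D$ there is only one term:
\begin{equation}
 (B_cv)(q+(e_-,1))=(g/\kappa)\,\sigma(q)\psi(q).
 \label{eq:fresh}
\end{equation}
Thus $B_cv$ controls $\psi$. It then controls $v$ on $H_c$, through
$v(q)=\psi(q)-(g/\kappa)\sigma(q_1)\psi(q_1)$, and finally $v$ on the rest of
the slab. Consequently
\begin{equation}
 \Gamma^{-1}\|v\|\le\|B_cv\|\le\Gamma\|v\|
 \label{eq:Gamma}
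\end{equation}
for all signs, with a constant $\Gamma>1$ that is locally uniform in
$g\in(0,\kappa)$. No inverse of $A$ is needed.

Write $B_c^k=B_{c+k-1}\cdots B_c$ and $v_c=B_0^c\one_{(0,0)}$. The vector $v_c$
is $\F_c$-measurable. For $v=v_c$ we have
$\psi(q)=\kappa^{-t(q)}Z((0,0),q)$. Hence, for $c\ge1$,
\begin{equation}
 \frac g\kappa\sup_{q\in H_{c-1}}\frac{|Z((0,0),q)|}{\kappa^{t(q)}}
 \le\|v_c\|\le
 \frac1\kappa\sup_{q\in S_{c-D}}\frac{|Z((0,0),q)|}{\kappa^{t(q)}} .
 \label{eq:compare}
\end{equation}

A path that contributes to $B_c^k$ has at most $k$ steps other than $(e_+,1)$.
So at most $[(n+1)(u+1)]^k$ such paths of length $u$ begin, or end, at a given
point. Each contributes at most $g^{-k}(g/\kappa)^u$ in modulus. This gives a
\emph{truncation property}. Fix $k$, $\theta\in(0,1]$, and $g_0\in(0,\kappa)$,
and consider
\begin{equation}
 \sum_p|(B_c^k\one_q)(p)|^\theta\qquad\text{and}\qquad
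 (B_c^kv)(p),\quad\|v\|\le1 .
\end{equation}
Discarding long paths and replacing $g$ by $g_0$ approximates these quantities,
to any prescribed accuracy, by functions of a bounded number of signs. The
approximation is uniform in the signs, in $c,q,p,v$, and in $g$ sufficiently
close to $g_0$.

Cancellations between paths make lower bounds on growth the delicate part. The
flip principle yields growth only with some fixed positive probability. The
next lemma turns this into an almost sure rate. Its focus on the slowest
possible growth is in the spirit of Furstenberg and Kifer \cite{FK}.

\begin{lemma}
\label{lem:growth}
Given $G,\pi,\eta>0$, there are integers $J,N$ with the following property. Let
$X_c$ be $\F_c$-measurable, with $|X_{c+1}-X_c|\le G$. Suppose that positive
integers $k_1,\dots,k_J$ satisfy $k_{j+1}\ge Nk_j$ and
\[
 \P(X_{c+k_j}\ge X_c\mid\F_c)\ge\pi\quad\text{a.s., for all }c\text{ and }j.
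\]
Then $\liminf X_c/c\ge-\eta$ a.s.
\end{lemma}

\begin{proof}
Let $f_j\in[-G,G]$ be the infimum over $c$ of the essential infimum of
$\E[X_{c+k_j}-X_c\mid\F_c]/k_j$. For some $j$ we have
$f_{j+1}\le f_j+2G/(J-1)$. Write $k=k_j$, $k'=k_{j+1}$, and $f=f_j$, and put
$Y=X_{c+k'}-X_c-k'f$. For a suitable $c$, on an event of positive probability,
\[
 \E[Y\mid\F_c]\le3Gk'/(J-1).
\]

Cut the $k'$ steps into $N'=\lfloor k'/k\rfloor\ge N$ blocks of length $k$ and
a remainder. Each block increment has conditional mean at least $kf$. So
$Y+2Gk$ is bounded below by a sum of $N'$ martingale differences, each of
conditional variance at most $(Gk)^2$. The negative part of $Y$ therefore has
conditional mean at most $Gk\sqrt{N'}+2Gk\le3Gk'/\sqrt N$. On the event above,
\[
 \E[Y^+\mid\F_c]\le3Gk'\bigl[(J-1)^{-1}+N^{-1/2}\bigr].
\]
If $f<0$, the hypothesis makes the left side at least $\pi k'|f|$. Thus
$f\ge-\eta$ once $J$ and $N$ are large. The strong law for bounded martingale
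differences, applied to blocks of length $k$, gives $\liminf X_c/c\ge f$.
\end{proof}

\section{Results and Discussion}
\label{results}

\subsection{Insensitivity of the Largest Exponent}

\begin{theorem}
\label{thm:main}
The function $\lambda^\circ$ is continuous on $[0,1/n]$. For each $\eta>0$
there is an $s_0$, depending only on $\eta$ and $\N$, with the following
property. If $s\min\{w,1/V\}\ge s_0$, then for every $(s,w)$-map, every initial
law as above, and every $g\in[0,1/n]$,
\begin{equation}
 |\lambda_1-\log s-\lambda^\circ(g)|\le\eta\qquad\text{a.s.}
\end{equation}
\end{theorem}

At a given coupling, the exponents of an ordered, a disordered, and a critical
lattice with the same slope thus differ by at most $2\eta$. We begin with an
estimate for independent signs.

\begin{lemma}
\label{lem:moment}
If $g>0$ and $\lambda>\lambda^\circ(g)$, there are $\theta\in(0,1]$ and $C$
such that $\E^\circ\|Z_t\|^\theta\le Ce^{\theta\lambda t}$ for all $t$.
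\end{lemma}

\begin{proof}
Let $R_\tau$ be the set of sums of $\tau$ vertices of the convex hull of $\N$.
A point $(x,\tau)$ with $x\in R_\tau$ is reached by at most $n$ straight
segments in vertex directions. Each segment is the only path between its ends.
Applying the flip principle at the successive corners gives
\begin{equation}
 \P^\circ(|Z_\tau(x)|\ge g^\tau)\ge2^{-n},\qquad x\in R_\tau .
 \label{eq:reach}
\end{equation}

Choose $\lambda^\circ<\lambda''<\lambda'<\lambda$. Choose $\alpha>0$ so small
that, with $\tau=\lfloor\alpha K\rfloor$, we have
$g^\tau e^{\lambda'K}\ge e^{\lambda''(K+\tau)}$ for large $K$. Call a set
$Q\subset\Z^d$ \emph{bad at time $t$} if
$|Z((x,t),(x',t+K))|\ge e^{\lambda'K}$ for some $x\in Q$ and some $x'$. This
event depends only on the signs at times strictly between $t$ and $t+K$.

If $R_\tau$ is bad at time $\tau$, choose a witnessing pair $x,x'$ as a
function of those signs. Apply Eq.~(\ref{eq:reach}) to the earlier signs, and
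then the flip principle at $(x,\tau)$. This gives
\[
 \P^\circ(R_\tau\text{ is bad})\le
 2^{n+1}\,\P^\circ\bigl(\|Z_{K+\tau}\|\ge e^{\lambda''(K+\tau)}\bigr)\to0 .
\]
The vertices affinely span $\mathbb R^d$. So $R_\tau$ contains a box with sides
of order $\tau$ in a coset of a fixed sublattice of finite index. A bounded
number of its translates therefore covers a cube of side $K$. Hence the
probability $\pi_K$ that such a cube is bad tends to zero.

Tile $\Z^d$ by these cubes, and decompose $Z_{jK}$ according to the positions
at times $K,2K,\dots$. There are at most $(C_1K^d)^j$ sequences of positions
and $C_2^j$ sequences of cubes, where $C_1$ and $C_2$ depend only on $\N$. Each
factor has modulus at most $e^{\lambda'K}$ if it starts in a good cube, and at
most $1$ otherwise. Different time blocks are independent, so
\[
 \E^\circ\|Z_{jK}\|^\theta\le
 \bigl[(C_1K^d)^\theta\,C_2\,(e^{\theta\lambda'K}+\pi_K)\bigr]^j .
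\]
Fix $b>0$ with $2C_2e^{b\lambda'}<e^{b\lambda}$, and set $\theta=b/K$. For
large $K$ the bracket is less than $e^{\theta\lambda K}$. Monotonicity of
$\|Z_t\|$ handles the intermediate times.
\end{proof}

\begin{proposition}
\label{prop:stable}
Fix $g_0\in(0,1/n]$ and $\eta>0$. There is an $\eps_0>0$ such that, if
$|g-g_0|<\eps_0$ and the signs are $\eps_0$-fair, then
$|\chi-\lambda^\circ(g_0)|\le\eta$ a.s.
\end{proposition}

\begin{proof}
Write $\lambda^\circ=\lambda^\circ(g_0)$. Statements about $\P^\circ$ refer to
$g=g_0$.

\emph{Upper bound.} Take $\kappa=e^{\lambda^\circ+\eta}$, which exceeds $g_0$
by Eq.~(\ref{eq:trivial}). Let $q\in S_c$ and $k\ge D$. Separating the last
step writes $(B_c^k\one_q)(p)$ as a sum of at most $n+1$ terms
$\pm a(e)\kappa^{-u-1}Z(q,p')$. Here $u=t(p')-t(q)$, and $u>k/D-2$ because a
step climbs at most $D$ levels. Lemma~\ref{lem:moment} with
$\lambda=\lambda^\circ+\eta/2$ gives
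\[
 \E^\circ\sum_p|(B_c^k\one_q)(p)|^\theta
 \le C\sum_{u>k/D-2}(u+1)^de^{-\theta\eta u/2}.
\]
Fix $k$ so that the right side is at most $1/4$. By truncation and
Eq.~(\ref{eq:fair}), if $\eps_0$ is small, the conditional mean given $\F_c$ of
the same sum is at most $1/2$ for the actual signs and coupling. Since
$|\cdot|^\theta$ is subadditive, $\E\sum_p|v_{jk}(p)|^\theta\le2^{-j}$. With
Eq.~(\ref{eq:Gamma}) this gives $\sup_c\|v_c\|<\infty$ a.s. The first
inequality of Eq.~(\ref{eq:compare}) now gives $\chi\le\log\kappa$.

\emph{Lower bound.} If $\lambda^\circ-\eta/2\le\log g_0$, the bound follows
from Eq.~(\ref{eq:trivial}). Otherwise take
$\kappa=e^{\lambda^\circ-\eta/2}>g_0$ and $\gamma=\eta/4$. We proceed in three
steps.

(i) \emph{A point source.} By Eq.~(\ref{eq:lambda0}), there are $\pi_0>0$ and
arbitrarily large $K$ with
$\P^\circ(\kappa^{-K}\|Z_K\|\ge e^{\gamma K})\ge\pi_0$. On this event,
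Eq.~(\ref{eq:compare}) gives $\|v_j\|\ge(g_0/\kappa)e^{\gamma K}$ for some
$j\in[1,DK+1]$. Round $j$ up to a multiple $k$ of
$\lfloor\gamma K/(2\log\Gamma)\rfloor$. By Eq.~(\ref{eq:Gamma}),
$\|v_k\|\ge(g_0/\kappa)e^{\gamma K/2}$. The number of possible values of $k$
stays bounded as $K\to\infty$. Hence there are $\pi_1>0$ and arbitrarily large
$k$ with
\[
 \P^\circ(\|v_k\|\ge4\Gamma^D)\ge\pi_1 .
\]
Call such a $k\ge D$ \emph{admissible}. By translation invariance and
Eq.~(\ref{eq:Gamma}), $\P^\circ(\|B_c^k\one_q\|\ge4)\ge\pi_1$ for every
$q\in S_c$.

(ii) \emph{An arbitrary source.} Let $k$ be admissible and $\|v\|=1$. Choose
$q\in S_c$ with $|v(q)|\ge1/2$. Let $\Psi$ be the total amplitude at $q$, that
is, $v(q)$ plus the contributions of all paths from other sources to $q$.
Reversing the signs at time $t(q)-1$ negates these contributions. So
$\P^\circ(|\Psi|\ge1/2)\ge1/2$.

The event $|\Psi|\ge1/2$ depends only on signs before time $t(q)$. The moduli
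$|(B_c^k\one_q)(p)|$ depend only on signs after that time. The paths through
$q$ contribute $\Psi\,B_c^k\one_q$ to $B_c^kv$. The flip principle at $q$
therefore shows that, with $\P^\circ$-probability at least $\pi_1/4$, some
point $p$ satisfies
\[
 |(B_c^k\one_q)(p)|\ge4\qquad\text{and}\qquad|(B_c^kv)(p)|\ge2 .
\]
By the path count in Section~\ref{transfer}, the first inequality confines $p$
to a set $P$ of bounded size, determined by $q$ and $k$. Approximate
$\max_{p\in P}|(B_c^kv)(p)|$ to within $1/2$ by truncation. Then apply
Eq.~(\ref{eq:fair}) to the indicator that the approximation is at least $3/2$.
Taking $v=v_c/\|v_c\|$, we conclude that for $\eps_0$ small, depending on $k$,
\begin{equation}
 \P(\|v_{c+k}\|\ge\|v_c\|\mid\F_c)\ge\pi_1/8\qquad\text{for all }c .
 \label{eq:chance}
\end{equation}

(iii) \emph{Almost sure growth.} Take $J$ and $N$ from Lemma~\ref{lem:growth},
with $G=\log\Gamma$, $\pi=\pi_1/8$, and accuracy $\eta/(4D)$. Choose admissible
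$k_1,\dots,k_J$ with ratios at least $N$. Then choose $\eps_0$ so that
Eq.~(\ref{eq:chance}) holds for these finitely many values. The lemma gives
$\liminf c^{-1}\log\|v_c\|\ge-\eta/(4D)$ a.s. A point of $S_{c-D}$ that can be
reached from the origin has $t(q)\ge c/D-1$. The second inequality of
Eq.~(\ref{eq:compare}) thus gives
$\chi\ge\log\kappa-\eta/4\ge\lambda^\circ-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:stable} to independent signs. With $g=g_0$ it shows
that $\chi=\lambda^\circ(g_0)$ a.s. With $g$ near $g_0$ it then shows that
$\lambda^\circ$ is continuous at every $g_0>0$. For $g<1/(2n)$,
Eq.~(\ref{eq:trivial}) places both $\chi$ and $\lambda^\circ(g)$ in
$[\log(1-2ng),0]$. This gives continuity at $0$, and it gives
$|\chi-\lambda^\circ(g)|\le\eta$ on some interval $[0,g_1]$.

Cover $[g_1,1/n]$ by finitely many of the neighborhoods in
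Proposition~\ref{prop:stable}, with accuracy $\eta/2$. If $s_0$ is large,
Lemma~\ref{lem:fair} makes the signs of the CML fair enough for all of them. So
$|\chi-\lambda^\circ(g)|\le\eta$ a.s. The same argument applies to each of the
countably many starting sites.
\end{proof}

\subsection{The Minimum at $g=1/(n+1)$}

Under $\P^\circ$, distinct paths are orthogonal, so
$\E^\circ\|Z_t\|_2^2=(\sum_e a(e)^2)^t=m(g)^t$. The deterministic lattice obeys
the same law, up to an error in the rate that does not grow with time.

\begin{theorem}
\label{thm:rms}
There are $C,\eps_1>0$, depending only on $\N$, such that for $g>0$,
$\eps\le\eps_1$, and all $T\ge1$,
\begin{equation}
 \bigl|\lambda^{(2)}_T-\log s-\tfrac12\log m(g)\bigr|\le C\eps .
\end{equation}
\end{theorem}

\begin{proof}
Take $\kappa=\sqrt m$. Then $g/\kappa\le n^{-1/2}\le2^{-1/2}$ and
$1/\kappa\le\sqrt{n+1}$. Let $u_c$ be the vector of rescaled weights of paths
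from the origin, stopped on first reaching a level $\ge c$ or the time $T$. Put
$M_c=\|u_c\|_2^2$. Then $M_c$ is $\F_c$-measurable, $M_0=1$, and
$M_{DT}=m^{-T}\|Z_T\|_2^2$.

To pass from $u_c$ to $u_{c+1}$, process the points $q\in H_c$ with $t(q)<T$ in
order of time. Each operation removes the current amplitude $\psi$ at $q$ and
adds $\kappa^{-1}a(e)\sigma(q)\psi$ at each $q+(e,1)$. The cross terms in the
squared norm are odd in $\sigma(q)$, and $\sum_e a(e)^2=\kappa^2$. So the fair
average of $M_{c+1}$ over the signs of $H_c$ equals $M_c$.

Each entry of $u_{c+1}$ is a polynomial in these signs. A monomial of degree
$j\ge1$ comes from $j-1$ steps along a ray followed by one further step. Let
$U_j(p)$ be the sum of the moduli of the coefficients of degree $j$ in
$u_{c+1}(p)$. Young's inequality gives
\[
 \|U_0\|_2\le M_c^{1/2},\qquad
 \|U_j\|_2\le\sqrt{n+1}\;2^{-(j-1)/2}M_c^{1/2}.
\]
For $F=M_{c+1}$ it follows that
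$\sum_q\Delta_q\le\sum_{j,j'}(j+j')\langle U_j,U_{j'}\rangle\le C'M_c$.
Lemma~\ref{lem:fair} gives $|\E[M_{c+1}\mid\F_c]-M_c|\le C'\eps M_c$. Hence
$\E M_{DT}$ lies between $(1-C'\eps)^{DT}$ and $(1+C'\eps)^{DT}$.
\end{proof}

Typical growth can be slower than mean-square growth. On the following lattices
the two rates agree.

\begin{theorem}
\label{thm:exact}
On every lattice, $\lambda^\circ(g)\le\frac12\log m(g)$. For the
nearest-neighbor hypercubic lattice, equality holds for all $g\in[0,1/n]$ if
$d\ge4$, and for all $g$ in an open interval containing $1/7$ if $d=3$.
\end{theorem}

\begin{proof}
The upper bound is Markov's inequality, and the case $g=0$ is trivial. Put
$z_t=m^{-t/2}Z_t$. By the Paley--Zygmund inequality and
Eq.~(\ref{eq:lambda0}), equality follows if
$\sup_t\E^\circ\|z_t\|_2^4<\infty$.

For a function $f$ on $\Z^d$ with the symmetries of the lattice, let
\[
 Q_t=\sum_{x,x'}f(x-x')\,z_t(x)^2z_t(x')^2 .
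\]
Averaging $Q_{t+1}$ over the signs at time $t$ gives $Q_t$ with $f$ replaced by
$\mathcal Tf$. With $b=a/\sqrt m$, the three pairings of four signs give
\begin{align*}
 (\mathcal Tf)(y-y')={}&\sum_{x,x'}b(x-y)^2b(x'-y')^2f(x-x')\\
 &+2\cdot\one_{y\ne y'}\sum_{x,x'}b(x-y)b(x-y')b(x'-y)b(x'-y')f(x-x').
\end{align*}
It suffices to find a bounded $f$ with $\inf f>0$ and $\mathcal Tf\le f$.

Let $O_0,O_1,O_2,O_3$ be the orbits of $0$, $e_1$, $e_1+e_2$, and $2e_1$ under
the lattice symmetries, where $e_1,e_2$ are coordinate vectors. Write $f_i$ for
the value of $f$ on $O_i$. Let $W$ be the adjacency operator, and let
$\zeta=(1-ng)^2/g^2$. Counting common neighbors gives
\begin{equation}
 (\zeta+n)^2(f-\mathcal Tf)=(W+n+2\zeta)(n-W)f-Uf,
 \label{eq:super}
\end{equation}
where
\[
 Uf=4\zeta(f_0+f_1)\one_{O_1}+4(f_0+f_2)\one_{O_2}+2f_0\one_{O_3}.
\]
Suppose that $f\ge0$ is bounded, that $(n-W)f\ge0$, and that the right side of
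Eq.~(\ref{eq:super}) is strictly positive on $O_1$, $O_2$, and $O_3$. It is
then nonnegative everywhere. It stays so when a small positive constant is
added to $f$, and when $\zeta$ is changed slightly. So it is enough to find
such an $f$.

Let $G$ be the Green function of the simple random walk. It satisfies
$(n-W)G=n\one_0$. In particular
\[
 G_0=1+G_1,\qquad nG_1=G_0+(n-2)G_2+G_3,\qquad G_2\le G_1,
\]
the last because a walk to the origin must pass through $O_1$. We use the
classical values $G_0=1.51638\ldots$ for $d=3$ and $G_0=1.239\ldots$ for $d=4$
\cite{Watson,Montroll}. Jensen's inequality shows that $G_0$ decreases with
$d$, because
\[
 G_0=\int_0^\infty\Bigl[\int_0^{2\pi}e^{-t(1-\cos k)/d}\frac{dk}{2\pi}\Bigr]^d dt .
\]

For $d\ge4$, take $f=G-\one_0$. Then $(n-W)f=\one_{O_1}$, and
$f_0,f_1,f_2\le G_1<1/4$. On $O_1,O_2,O_3$, the first term on the right of
Eq.~(\ref{eq:super}) equals $n+2\zeta$, $2$, and $1$. The term $Uf$ is at most
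$8\zeta G_1$, $8G_1$, and $2G_1$. All three inequalities are strict, for every
$\zeta\ge0$.

For $d=3$ and $g=1/7$ we have $\zeta=1$. Take
$f=G-\frac76\one_0-\frac16\one_{O_1}\ge0$. Then
\[
 (6-W)f=\tfrac16(\one_{O_1}+2\cdot\one_{O_2}+\one_{O_3}).
\]
On $O_1,O_2,O_3$ the first term equals $17/6$, $3$, and $3/2$. Moreover
$f_0=f_1=G_1-1/6<0.35$ and $f_2\le(5G_1-1)/4<0.396$. So $Uf$ is less than
$2.8$, $2.984$, and $0.7$, respectively.
\end{proof}

\begin{corollary}
Fix $w$, $V$, and $\eta>0$. For all large $s$ and every $(s,w)$-map, the
exponent at $g=1/(n+1)$ is smaller than the exponent at any $g$ with
$|g-1/(n+1)|\ge\eta$, in each of these cases:
\begin{enumerate}
\item[(a)] for $\lambda^{(2)}_T$, on every lattice and for every $T$;
\item[(b)] a.s.\ for $\lambda_1$, on hypercubic lattices with $d\ge4$;
\item[(c)] a.s.\ for $\lambda_1$ on the cubic lattice, with $g$ restricted to a
fixed interval around $1/7$.
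\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main}--\ref{thm:exact} with Eq.~(\ref{eq:m}). In case
(a), use Eq.~(\ref{eq:trivial}) for $g$ near $0$.
\end{proof}

The mechanism is simple. The slope signs make the contributions from different
neighbors add in squares. The $n+1$ coupling weights have a fixed sum, so the
sum of their squares is least when they are equal.

\subsection{Entropy and Dimension Densities}

The other two quantities studied in Ref.~\cite{OEG} are easier to control. Let
the initial values be identically distributed. Then $J_T$ is a stationary
random operator of finite range, and $X\mapsto\E\langle\one_0,X\one_0\rangle$
is a trace on such operators. The Lyapunov spectrum at time $T$ is the
distribution $\nu_T$ of $T^{-1}\log|J_T|$ under this trace. It defines an
entropy density $h_T=\int\lambda^+d\nu_T$. It also defines a Kaplan--Yorke
dimension density $\delta_T$, the largest fraction of the spectrum, counted
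from the top, whose sum is nonnegative.

Let $\hat a(k)$ be the Fourier symbol of $A$, and let $\langle\cdot\rangle$ be
the average over the Brillouin zone.

\begin{proposition}
\label{prop:entropy}
For every $(s,w)$-map and all $g$ and $T$,
\begin{equation}
 \log s+\langle\log|\hat a|\rangle=\int\lambda\,d\nu_T\le h_T\le
 \langle\log^+|s\hat a|\rangle .
 \label{eq:entropy}
\end{equation}
The gap between the two bounds tends to zero as $s\to\infty$. If $s>2n+1$, then
$\delta_T=1$. For fixed $T$, $w$, $V$, and $g>0$, the spectrum $\nu_T$, shifted
by $-\log s$, converges weakly as $s\to\infty$ to the spectrum for independent
signs.
\end{proposition}

\begin{proof}
Let $\mu_u(X)$, $0<u<1$, be the singular values of $X$ with respect to the
trace, in decreasing order. The functional $\exp\int_0^x\log\mu_u(X)\,du$ is
submultiplicative for $x\le1$ \cite{Fack}, and multiplicative for $x=1$
\cite{FuK}. Each $\Sigma_t$ is orthogonal, so Eq.~(\ref{eq:entropy}) follows.

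The logarithmic Mahler measure of a polynomial is at least the logarithm of the
modulus of any vertex coefficient, so $\langle\log|\hat a|\rangle\ge\log g$.
Also $|\hat a|\ge1-2ng$. Together these give
$\langle\log|\hat a|\rangle\ge-\log(2n+1)$. Hence the mean exponent is positive
for $s>2n+1$, and then $\delta_T=1$. The gap equals
$\langle\log^-|s\hat a|\rangle$, which tends to zero by dominated convergence.

Finally, each moment of $s^{-2T}J_T^*J_T$ is the mean of a fixed function of
finitely many signs. It converges by Lemma~\ref{lem:fair}.
\end{proof}

The bounds in Eq.~(\ref{eq:entropy}) are the infinite-lattice form of classical
determinant inequalities, and they do not involve the state of the lattice. For
steep maps, the dimension correlation length $\xi_\delta=\delta^{-1/d}$ is
exactly one lattice spacing at every coupling.

\subsection{Lattices That Order}

One might suspect that steep maps are too chaotic to order. We show that they
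are not, by adapting the strategy of Refs.~\cite{GM,BK}. Take $d=2$ and
$\N=\{(1,0),(0,1),(-1,-1)\}$. For positive integers $R$ and $k$, set
$s=1+k(4+R/5)$, and build an odd map with slopes $\pm s$ as follows. It rises
from $\phi(0)=0$ to $1$. It then repeats $k$ times a pattern of $R$ oscillations
from $1$ down to $9/10$ and back, followed by one oscillation down to $-1$ and
back. This is an $(s,1/10)$-map. The union $E$ of its full-height laps has
length at most $50/R$. We fix $R$ large.

At small $g$ the lattice is disordered. An interval containing no whole lap is
expanded by a factor of at least $s/2$. Every lap covers a full-height lap
after one step. So every interval eventually covers $[-1,1]$, and $\phi$ is
mixing. For a continuous mixing piecewise-linear map with slopes larger than
$2$ in modulus, and for sufficiently small $g$, the lattice has a unique
invariant probability measure of bounded variation \cite{KL}. Since $\phi$ is
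odd, this measure has zero magnetization.

For $3/10\le g\le1/3$ the lattice is ordered. Start from uniform values in
$[0,1]$, and call $p$ \emph{good} if $\phi(y_p)\ge9/10$. If two of the three
neighbors were good at the previous time, then
\[
 y_p\ge1.8g-g-(1-3g)>0 .
\]
In that case, and also at time $0$, the point $p$ is good unless $y_p\in E$.

To bound these errors, follow a density along a ray in the norm
$\max\{\Var\rho,\,4(gw)^{-1}\int\rho\}$. By Eq.~(\ref{eq:LY}), one step does
not increase this norm. Since $\int_E\rho\le\frac12|E|\Var\rho$, a step
restricted to $E$ multiplies it by at most
\[
 \beta=\frac2{sg}+\frac{2|E|}{gw}=O(1/R).
\]
The initial norm is $4/(gw)$. Conditioning level by level, and using the
independence of the rays, we find that any $j$ given points all have $y_p\in E$
with probability at most $\beta^j$.

Toom's stability theorem \cite{Toom} applies to the majority rule on three
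noncollinear neighbors under exactly this hypothesis on the errors. It states
that $\sup_p\P(p\text{ is not good})\to0$ as $\beta\to0$. So for large $R$,
uniformly in $k$, the magnetization $\E\sign y_p$ exceeds $1/2$ at all times.

Now let $k\to\infty$. Each of these lattices passes from a disordered to an
ordered phase as $g$ increases. Yet by Theorem~\ref{thm:main},
$\lambda_1-\log s$ converges to the same continuous function as it does for the
plain zigzag map, uniformly on $[0,1/3]$.

\section{Conclusions}
\label{conclusions}

For steep maps, the insensitivity reported in Ref.~\cite{OEG} is a theorem that
holds on the infinite lattice, at every coupling, and in every dimension. The
reason lies in Eq.~(\ref{eq:bias}). The tangent dynamics sees only the sign of
the slope, and this sign is the derivative of the small function $\phi/s$. It
therefore averages out against any density that varies slowly on the scale
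$1/s$, whether or not that density is magnetized. The rays of the light cone
supply such densities even when the coupling cannot be inverted. The same
cancellation produces the growth factor $m(g)^{1/2}$ and its minimum at
$g=1/(n+1)$.

Several questions remain open. Our threshold $s_0$ is not explicit, and the
method fails for the Miller--Huse map near its transition, where $sg<1$ and the
rays contract. The minimum of $\delta$ seen in the simulations belongs to that
dissipative regime, since $\delta=1$ for steep maps. In one and two dimensions
we have proved the insensitivity of $\lambda_1$, but have located the minimum
only for the mean-square exponent. For the interior of the spectrum we have
proved universality only at finite times. We have also not shown that the
exponents of finite periodic lattices converge to those of the infinite one.
Finally, Theorem~\ref{thm:main} allows a weak singularity of $\lambda_1$ at the
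transition, within an error that vanishes as $s\to\infty$. It would be
interesting to know whether one is present.

\end{document}
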